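\documentclass[11pt]{amsart}

\usepackage{geometry, amsmath, amssymb, amsthm}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=blue, urlcolor=blue]{hyperref}
\usepackage{parskip}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\del}{\partial}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathcal{T}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\CZ}{\mu_{\mathrm{CZ}}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\res}{res}

\title[Cobordisms to links of simple singularities]{Exact symplectic cobordisms to links of simple singularities and applications}
\author{Claude}
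\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that, in complex dimension at least three, an isolated hypersurface singularity whose link admits an exact symplectic cobordism to the link of a simple singularity is itself simple, and has no larger Coxeter number. The obstruction comes from $S^1$-equivariant symplectic homology in large prime characteristic. As applications, we answer a question of Kwon and van Koert on cobordisms between Brieskorn manifolds, and we show that the contact link determines a simple singularity among all isolated hypersurface singularities.
\end{abstract}

\section{Introduction}

The subject of this paper is the existence of exact symplectic cobordisms between links of singularities. Throughout, $n\geq 3$, and a \emph{singularity} is a holomorphic germ $f\colon(\C^{n+1},0)\to(\C,0)$ with an isolated critical point, taken up to a change of coordinates. Its link $Y_f$ is a contact manifold of dimension $2n-1$, and its Milnor fiber $V_f$ is a Liouville domain with boundary $Y_f$. An \emph{exact symplectic cobordism} from $Y_-$ to $Y_+$ is a compact manifold with a Liouville form that restricts to contact forms on the boundary $Y_-\sqcup Y_+$, and whose Liouville vector field enters through $Y_-$ and exits through $Y_+$. When $Y_-$ is empty, we speak of an \emph{exact filling}.

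The \emph{simple} singularities are the polynomials $g=g_0(x_0,x_1)+x_2^2+\cdots+x_n^2$ with $g_0$ as in the table below. Each has degree $1$ for the indicated weights $w_0,w_1$ and $w_2=\cdots=w_n=1/2$. The last column is the Coxeter number $h=h(g)$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l|l}
\text{type} & g_0 & (w_0,w_1) & h\\ \hline
A_k\ (k\geq1) & x_0^{k+1}+x_1^2 & (\frac1{k+1},\frac12) & k+1\\
D_k\ (k\geq4) & x_0^{k-1}+x_0x_1^2 & (\frac1{k-1},\frac{k-2}{2k-2}) & 2k-2\\
E_6 & x_0^3+x_1^4 & (\frac13,\frac14) & 12\\
E_7 & x_0^3+x_0x_1^3 & (\frac13,\frac29) & 18\\
E_8 & x_0^3+x_1^5 & (\frac13,\frac15) & 30
\end{array}
\]

Many of their links are diffeomorphic to one another but not contactomorphic. Ustilovsky \cite{Ust} found this for spheres, and Uebele \cite{Ueb} for the links of type $A_{2\ell-1}$ with $n=3$, all of which are diffeomorphic to $S^2\times S^3$. Evans--Lekili \cite{EL} and Adaloglou--Pasquotto--Zanardini \cite{APZ} distinguished further links in dimension $5$, and McLean \cite{McL} recovered the minimal discrepancy from the contact structure.

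Less is known about cobordisms. If $g$ is adjacent to $f$, then $V_f$ embeds exactly into the completion of $V_g$ \cite[Lemma 9.9]{Kea1}, so there is an exact cobordism from $Y_f$ to $Y_g$. Kwon and van Koert \cite{KvK} asked whether there are cobordisms in the opposite direction between the links of type $A_{2\ell-1}$. Zhou's order of dilation \cite{Zho1} obstructs cobordisms with vanishing first Chern class between some Brieskorn manifolds, but it does not depend on $\ell$. Kwon and Oba \cite{KO} settled the case where the upper end has type $A_1$. They used the smooth uniqueness of fillings of $ST^*S^{2d+1}$, which they and Bimmermann--Stratmann--Zehmisch \cite{BSZ} proved. Filling rigidity has since been extended to other contact manifolds, such as $ST^*\mathbb{RP}^n$ \cite{Zho2}, but we know of no uniqueness theorem for the remaining simple links when $n\geq3$.

Our main theorem allows every simple link as the upper end and every singularity link as the lower end.

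\begin{theorem}\label{thm: main}
Let $f$ be a singularity and $g$ a simple singularity. If there is an exact symplectic cobordism from $Y_f$ to $Y_g$, then $f$ is simple and $h(f)\leq h(g)$.
\end{theorem}

Nothing is assumed about the topology or the first Chern class of the cobordism. The minimal exponent $\tilde\alpha$ equals $n/2+1/h$ for a simple singularity and is at most $n/2$ otherwise, so the conclusion can be written as $\tilde\alpha(f)\geq\tilde\alpha(g)$. For an adjacency this inequality is part of the semicontinuity theorem of Varchenko and Steenbrink \cite{Ste}. Theorem \ref{thm: main} shows that, for simple $g$, it is already forced by symplectic topology.

The proof, completed in Section \ref{section: fillings}, does not classify fillings. It uses a number $d_p(W)$, attached to a Liouville domain $W$ and a prime $p$, which measures to what order the unit vanishes in $S^1$-equivariant symplectic homology over $\F_p$. This is the $\F_p$-version of an embedding obstruction of Ganatra--Siegel \cite[Section 3]{GS}, and it is closely related to the capacities of Gutt--Hutchings \cite{GH}. Over $\Q$ it is infinite for all simple Milnor fibers. Our key observation is that it is finite over $\F_p$, and that its growth in $p$ detects the Coxeter number. Put
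\begin{equation}\label{eq: rho}
\rho(g)=2\Big(\sum_i w_i-1\Big)=n-2+\frac2{h(g)}.
\end{equation}

\begin{theorem}\label{thm: growth}
For a simple singularity $g$ and a prime $p>2h(g)$, we have
\[
\big|\,2d_p(V_g)+n-p\,\rho(g)\,\big|\leq4.
\]
\end{theorem}

We prove this in Section \ref{section: char p} by combining two facts. A Steenrod power on the free loop space of a vanishing cycle forces the unit to survive. The cyclic homology of the wrapped Fukaya category leaves only one place where it can survive, namely the part of weight $p$, which begins near degree $p\rho$. In Section \ref{section: fillings} we carry the resulting lower bound over to an arbitrary exact filling of $Y_g$. Non-simple singularities are then excluded by an exact Lagrangian $S^1\times S^{n-1}$ found by Keating \cite{Kea2}.

Section \ref{section: applications} contains two applications. First, within each of the series $A$, $D$ and $E$, an exact cobordism exists precisely when an adjacency does (Theorem \ref{thm: series}). This answers the question of Kwon and van Koert for all pairs and in all dimensions $2n-1\geq5$. Second, a singularity whose link is contactomorphic to that of a simple singularity $g$ is equal to $g$ (Theorem \ref{thm: rigidity}).

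\section{Equivariant symplectic homology in characteristic $p$}\label{section: char p}

Let $p$ be an odd prime. Coefficients are in $\F_p$ unless stated otherwise.

\subsection{The invariant}

Let $\T=\F_p[u,u^{-1}]/u\F_p[u]$, with basis $u^{-j}$ $(j\geq0)$ and $\deg u^{-j}=2j$. We identify $\T$ with $H_*(BS^1)$, and $u$ with the generator of $H^2(BS^1)$. For a connected Liouville domain $W$ of dimension $2n$, there is an exact sequence of $\F_p[u]$-modules
\[
SH^{+,S^1}(W)\xrightarrow{\ \delta\ }H^*(W)\otimes\T\xrightarrow{\ \iota\ }SH^{S^1}(W);
\]
see \cite{Vit, BO} and \cite[Section 3]{Zho1}. These groups are graded modulo $2$. If $c_1(W)=0$, they are graded by the Conley--Zehnder index, with $a\otimes u^{-j}$ in degree $n-\deg a+2j$ and $\delta$ of degree $-1$.

Let $\res\colon H^*(W)\otimes\T\to\T$ be the restriction to a point, and define
\[
d_p(W)=\dim \res(\Ker\iota)\in\{0,1,2,\dots,\infty\}.
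\]
Since $\res(\Ker\iota)$ is a submodule of $\T$, it is spanned by the $u^{-j}$ with $j<d_p(W)$. The number $d_p(W)$ is unchanged by Liouville homotopy and by rescaling. We use two standard results.

\begin{enumerate}
\item[(A)] (Viterbo transfer; \cite{Vit}, \cite[Section 3]{GH}, \cite[Section 3]{Zho1}.) If $V\hookrightarrow W$ is an exact codimension zero embedding of connected Liouville domains, then the restriction $H^*(W)\otimes\T\to H^*(V)\otimes\T$ maps $\Ker\iota$ into $\Ker\iota$. In particular, $d_p(V)\geq d_p(W)$.
\item[(B)] (Equivariant Viterbo isomorphism; \cite{Vit, Zha}, and \cite{Abo} for signs.) If $L$ is a closed spin manifold with free loop space $\L L$, then $SH_*^{S^1}(DT^*L)\cong H_*^{S^1}(\L L)$. Under Poincar\'e duality, $\iota$ becomes the map $H_*(L)\otimes\T\to H_*^{S^1}(\L L)$ induced by the constant loops.
\end{enumerate}

A closed exact Lagrangian $L\subset W$ gives an exact embedding of a small disk cotangent bundle, so $d_p(W)\leq d_p(DT^*L)$.

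\subsection{Towers in cyclic homology}

A \emph{tower} in a graded $\F_p[u]$-module is a sequence $(e_j)_{j\geq0}$ of homogeneous elements with $\deg e_j=m+2j$ for some $m>0$, such that $ue_0=0$ and $ue_{j+1}=e_j$. Our main example is $e_j=\iota(1\otimes u^{-j})$.

Let $\Pi=\bigoplus_{\lambda\geq0}\Pi^{(\lambda)}$ be a dg algebra, graded homologically, with an additional \emph{weight} grading preserved by the differential. Its Hochschild and cyclic homology split into weight summands $HH^{(\lambda)}_*$ and $HC^{(\lambda)}_*$. The variable $u$ acts on cyclic homology as the periodicity operator.

\begin{lemma}\label{lem: tower}
Suppose that $HH^{(0)}_*$ is concentrated in degree $0$, and that for some $\rho>0$ we have $HH^{(\lambda)}_D=0$ whenever $|D-\lambda\rho|>4$. Let $(e_j)$ be a tower in $HC_*(\Pi)$, with weight components $e_j^{(\lambda)}$.
\begin{enumerate}
\item If $e_j^{(\lambda)}\neq0$, then $\lambda$ is a positive multiple of $p$ and $\deg e_j\geq\lambda\rho-4$.
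\item If $e_{j_0}^{(p)}\neq0$ for some $j_0$, then $e_j\neq0$ whenever $\deg e_j>p\rho+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $\lambda$ the components $e_j^{(\lambda)}$ form a tower. We use Connes' exact sequence
\[
HH^{(\lambda)}_D\longrightarrow HC^{(\lambda)}_D\xrightarrow{\ u\ }HC^{(\lambda)}_{D-2}.
\]

(1) Multiplication by the weight is a derivation of $\Pi$, and a derivation acts by zero on the image of the periodicity operator \cite[Section II.4]{Goo}. Thus $\lambda u=0$ on $HC^{(\lambda)}_*$. If $p\nmid\lambda$, it follows that $e_j^{(\lambda)}=ue_{j+1}^{(\lambda)}=0$. On $HC^{(0)}_D$ with $D>0$ the map $u$ is injective, so $ue_0=0$ gives $e_j^{(0)}=0$ by induction on $j$. Finally, $HC_*^{(\lambda)}$ vanishes below the lowest degree of $HH_*^{(\lambda)}$.

(2) For $j\geq j_0$ we have $u^{j-j_0}e_j^{(p)}=e_{j_0}^{(p)}\neq0$. For $j<j_0$ use descending induction and the injectivity of $u$ on $HC^{(p)}_D$ for $D>p\rho+4$.
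\end{proof}

\subsection{Cotangent bundles}

For $m\geq2$ put $j_m=\frac12(p-1)(m-1)+1$.

\begin{proposition}\label{prop: sphere}
We have $d_p(DT^*S^m)\leq j_m$ and $d_p(DT^*(S^1\times S^m))\leq j_m$.
\end{proposition}

\begin{proof}
Let $L$ be a closed connected spin manifold with top cohomology class $\mu_L$. By (B), the coefficient of $u^{-j}$ in $\res(\xi)$ is $\langle\mu_Lu^j,\xi\rangle$. Therefore
\begin{equation}\label{eq: extend}
\text{if $\mu_Lu^j\in H^*(L\times BS^1)$ extends to $H^*_{S^1}(\L L)$, then $d_p(DT^*L)\leq j$.}
\end{equation}
Write $\mu=\mu_{S^m}$, and let $e_j\in H^{S^1}_{m+2j}(\L S^m)$ be the image of $[S^m]\otimes u^{-j}$.

We first show that $e_j\neq0$ for $2j=(p-1)m$. Steenrod powers are used in the same way on loop spaces in \cite{BoO}. Let $C_p\subset S^1$ be the subgroup of order $p$. Evaluation at $p$ equally spaced points is a $C_p$-equivariant map $\L S^m\to(S^m)^p$, equal to the diagonal on constant loops. Let $P\in H^{pm}_{C_p}(\L S^m)$ be the pullback of the external Steenrod power of $\mu$. The restriction of this power to the diagonal is the total Steenrod operation \cite[Chapter VII]{SE}, of which only the identity term is nonzero on a sphere. So $P$ restricts on constant loops to a nonzero multiple of $\mu u^{(p-1)m/2}$.

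For an $S^1$-space $X$, the map $\pi\colon X_{hC_p}\to X_{hS^1}$ between Borel constructions is a circle bundle, and fiber integration $\pi_!$ is natural in $X$. Choose $\theta\in H^1(BC_p)$ with $\pi_!\theta=1$. Then $\pi_!(\theta P)\in H^{pm}_{S^1}(\L S^m)$ also restricts to a nonzero multiple of $\mu u^{(p-1)m/2}$. Hence the member of the tower $(e_j)$ in degree $pm$ is nonzero.

Next we improve this bound. By \cite{Goo, BF} there is an isomorphism of $\F_p[u]$-modules
\[
H_*^{S^1}(\L S^m)\cong HC_*(C_*(\Omega S^m))\cong HC_*(\F_p[t]),\qquad\deg t=m-1,
\]
where $\F_p[t]$ is the free associative algebra on $t$. Give $t$ weight $1$. For $\lambda\geq1$, the group $HH_*^{(\lambda)}$ is the homology of the complex
\[
\F_p\xrightarrow{\ 1-(-1)^{(m-1)(\lambda-1)}\ }\F_p
\]
in degrees $\lambda(m-1)+1$ and $\lambda(m-1)$. So Lemma \ref{lem: tower} applies with $\rho=m-1$.

A component of weight $\lambda\geq2p$ can occur in degree $pm$ only if $\lambda(m-1)\leq pm$, that is, only if $m=2$ and $\lambda=2p$. In that case the complex above is acyclic. By Lemma \ref{lem: tower}(1), the nonzero class in degree $pm$ therefore has weight $p$. Since $\deg e_{j_m}=p(m-1)+3$, Lemma \ref{lem: tower}(2) gives $e_{j_m}\neq0$.

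The map $\L S^m\to\mathrm{pt}$ kills $e_{j_m}$ and is injective on the classes $[\mathrm{pt}]\otimes u^{-i}$. Hence $H_*(S^m)\otimes\T\to H^{S^1}_*(\L S^m)$ is injective in the degree of $e_{j_m}$. Dually, $\mu u^{j_m}$ extends to a class $\Theta\in H^*_{S^1}(\L S^m)$, and \eqref{eq: extend} gives the first inequality.

For the second, note that a contractible loop in $\R/\Z$ has a mean value in $\R/\Z$, which is invariant under rotation of the loop. So $\mu_{S^1}$ extends to an equivariant class on the contractible loops in $S^1\times S^m$. Multiply it by the pullback of $\Theta$, extend by zero to the other components, and apply \eqref{eq: extend}.
\end{proof}

\subsection{Milnor fibers of simple singularities}

Let $g$ be simple, and write $h=h(g)$ and $\rho=\rho(g)$. Orient its Dynkin diagram to obtain a quiver $Q$. The \emph{Ginzburg algebra} $\Pi$ is the path algebra of the quiver having the arrows $a$ of $Q$, reversed arrows $a^*$, and a loop $t_i$ at each vertex. Their degrees are $0$, $n-2$ and $n-1$, respectively, and $\sum_i dt_i=\sum_a[a,a^*]$. We give them weights $0$, $1$ and $1$. The following combines known results.

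\begin{enumerate}
\item[(C)] There is an isomorphism of graded $\F_p[u]$-modules $SH_*^{S^1}(V_g)\cong HC_*(\Pi)$.
\end{enumerate}

Indeed, $V_g$ is the plumbing of copies of $T^*S^n$ along the Dynkin diagram. Its wrapped Fukaya category is Morita equivalent to $\Pi$; see \cite{LU}, and \cite{KL} for general coefficients. The open--closed map of a Weinstein manifold is an isomorphism \cite{CDGG, GPS}. By Ganatra \cite{Gan}, its cyclic enhancement then identifies the cyclic homology of the wrapped Fukaya category with $SH^{S^1}_*$.

\begin{lemma}\label{lem: ginzburg}
The algebra $\Pi$ satisfies the hypotheses of Lemma \ref{lem: tower} with $\rho=\rho(g)$.
\end{lemma}

\begin{proof}
The weight zero part is the path algebra $A=\F_pQ$. Since $Q$ has no oriented cycles, $HH_*(A)$ is concentrated in degree $0$.

By Keller \cite{Kel}, $\Pi$ is the tensor algebra over $A$ of the cofibrant bimodule $\Pi^{(1)}$. Tensoring with this bimodule is the functor $\tau^{-1}[n-2]$ on $D^b(A)$, where $\tau$ is the Auslander--Reiten translation. Thus $\Pi^{(\lambda)}\cong\tau^{-\lambda}A[\lambda(n-2)]$. For a Dynkin quiver, $\tau^{-h}X\cong X[2]$ for every object $X$; see \cite[Section 4]{MY}.

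Each indecomposable object of $D^b(A)$ has homology in a single degree, and $\tau^{-1}$ raises this degree by $0$ or $1$. So for $0\leq r\leq h$ the homology of $\tau^{-r}A$ lies in degrees $0,1,2$. Writing $\lambda=qh+r$, we conclude that
\begin{equation}\label{eq: range}
H_*(\Pi^{(\lambda)})\text{ is concentrated in degrees }[\lambda\rho-2,\ \lambda\rho+2].
\end{equation}

Let $R$ be the span of the vertex idempotents and $E$ the span of the $a$, $a^*$ and $t_i$. Since $\Pi=T_RE$, there is an exact sequence of dg bimodules
\[
0\longrightarrow\Pi\otimes_RE\otimes_R\Pi\longrightarrow\Pi\otimes_R\Pi\longrightarrow\Pi\longrightarrow0.
\]
The left term is an extension of the projective bimodule generated by the $t_i$ by the one generated by the $a$ and $a^*$. Hence $HH_*^{(\lambda)}$ is computed by a complex with a finite filtration whose quotients are sums of direct summands of
\[
\Pi^{(\lambda)},\qquad\Pi^{(\lambda)}[1],\qquad\Pi^{(\lambda-1)}[n-1],\qquad\Pi^{(\lambda-1)}[n].
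\]
As $1\leq n-\rho<2$, it follows from \eqref{eq: range} that $HH_*^{(\lambda)}$ lies in degrees $[\lambda\rho-2,\lambda\rho+4]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: growth}]
Let $e_j=\iota(1\otimes u^{-j})\in SH^{S^1}_{n+2j}(V_g)$. We claim that
\begin{equation}\label{eq: first}
d_p(V_g)>j\quad\text{if and only if}\quad e_j=0.
\end{equation}
The implication from right to left is clear. Conversely, suppose $d_p(V_g)>j$. The cohomology of $V_g$ lies in degrees $0$ and $n$. So $\Ker\iota$ contains a homogeneous element $1\otimes u^{-j}+a\otimes u^{-j-n/2}$ with $a\in H^n(V_g)$, where the second term is absent for odd $n$. Restrict it to a neighborhood of a vanishing cycle $S$, using (A) and (B), and push forward along $\L S\to\mathrm{pt}$. This gives $\langle a,[S]\rangle=0$. Vanishing cycles span $H_n(V_g)$, so $a=0$ and $e_j=0$.

By (C) and Lemma \ref{lem: ginzburg}, we may apply Lemma \ref{lem: tower} to the tower $(e_j)$. Part (1) shows that $e_j=0$ if $n+2j<p\rho-4$. Hence $n+2d_p(V_g)\geq p\rho-4$.

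Since $V_g$ contains a Lagrangian sphere, Proposition \ref{prop: sphere} and \eqref{eq: first} give $e_{j_n}\neq0$. For $p>2h$ we have
\[
\deg e_{j_n}=p(n-1)+3<p(n-1)+p\Big(n-3+\frac4h\Big)-4=2p\rho-4.
\]
By part (1), $e_{j_n}$ has weight $p$. By part (2), $e_j\neq0$ whenever $n+2j>p\rho+2$. Therefore $n+2d_p(V_g)\leq p\rho+4$.
\end{proof}

\section{Exact fillings of links of simple singularities}\label{section: fillings}

Fix a simple singularity $g$, and write $Y=Y_g$, $V=V_g$ and $\rho=\rho(g)$. The link $Y$ is simply connected, and its contact structure has vanishing first Chern class.

\subsection{Reeb orbits}

Realize $Y$ as $g^{-1}(0)\cap S^{2n+1}$, and let $\alpha$ be the standard contact form divided by $\pi\sum w_i|x_i|^2$. Its Reeb flow is $x_i\mapsto e^{2\pi\sqrt{-1}\,w_it}x_i$. The flow is periodic and of Morse--Bott type, and its linearization is unitary. The points of period $T>0$ form the submanifold
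\[
Y_T=Y\cap\C^{I},\qquad I=I_T=\{i\mid Tw_i\in\Z\},
\]
on which $S^1=\R/T\Z$ acts by the flow.

If $T\notin\Z$, then $g$ vanishes on $\C^I$, so $Y_T$ is a sphere and $\dim Y_T/S^1=2(|I|-1)$. If $T\in\Z$, the table shows that $Y_T$ is empty or the link of a simple singularity in $|I|$ variables, and $\dim Y_T/S^1=2(|I|-2)$.

The normal bundle of $g^{-1}(0)$ is trivialized by $dg$, and the flow acts on it with weight $1$. So the Robbin--Salamon index of $Y_T$ is
\[
\sum_i\big(\lfloor Tw_i\rfloor+\lceil Tw_i\rceil\big)-\big(\lfloor T\rfloor+\lceil T\rceil\big).
\]
Subtracting $\frac12\dim Y_T/S^1$ gives, in both cases,
\[
m(T)=2\sum_i\lceil Tw_i\rceil-2\lceil T\rceil-n+1.
\]
After a small nondegenerate perturbation of $\alpha$, the orbits arising from $Y_T$ have Conley--Zehnder index at least $m(T)$. Moreover, the part $SH_*^{(a,b)}$ of $SH_*^{+,S^1}(V)$ in an action window $(a,b)$ is the limit of a Morse--Bott spectral sequence \cite[Theorem 5.4]{KvK} with first page
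\begin{equation}\label{eq: ss}
\bigoplus_{a<T<b}H^{S^1}_{*-m(T)}(Y_T).
\end{equation}

\begin{lemma}\label{lem: orbits}
The following hold.
\begin{enumerate}
\item $m(T)+n-3\geq2$ and $m(T)\geq T\rho-n-1$ for all $T>0$.
\item $H_*(Y_T/S^1;\Q)$ is concentrated in even degrees.
\item Let $p$ be sufficiently large, and let $T_0\in(3p/2,2p)$ not be a period. Then $SH_D^{(0,T_0)}=0$ for $D\equiv n \pmod 2$, and $SH_D^{(0,T_0)}\to SH_D^{+,S^1}(V)$ is onto for $D\leq p\rho+3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $m(T)+n-3=2(\sum_i\lceil Tw_i\rceil-\lceil T\rceil-1)$. The variables $x_2,x_3$ contribute $2\lceil T/2\rceil\geq\lceil T\rceil$ to the sum, and $x_0,x_1$ contribute at least $2$. This proves the first inequality. The second follows from \eqref{eq: rho}.

(2) For $T\notin\Z$ the quotient is a weighted projective space. For $T\in\Z$ the link $Y_T$ is $(|I|-3)$-connected. The Gysin sequence and Poincar\'e duality show that $Y_T/S^1$ has the rational homology of $\mathbb{CP}^{|I|-2}$, together with an extra summand $\widetilde H_{|I|-2}(Y_T;\Q)$ in degree $|I|-2$. If $|I|$ is odd, the Milnor lattice of a simple singularity in $|I|$ variables is definite, so this summand vanishes.

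(3) Let $T<2p$. The stabilizer of a point of $Y_T$ with $x_i\neq0$ has order dividing $Tw_i$, and $Tw_i\leq T/2<p$. Thus $H_*^{S^1}(Y_T)=H_*(Y_T/S^1)$. Only finitely many spaces $Y_T/S^1$ occur, so by (2) their $\F_p$-homology is even for large $p$. As $m(T)\equiv n+1\pmod2$, the first claim follows from \eqref{eq: ss}.

For $T>T_0$ and $p>2n+8$, part (1) and $\rho>1$ give $m(T)>p\rho+3$. So $SH_D^{(T_0,\infty)}=0$ for $D\leq p\rho+3$, which proves the second claim.
\end{proof}

\subsection{Comparison with the Milnor fiber}

\begin{proposition}\label{prop: filling}
For all sufficiently large $p$, every exact filling $W$ of $Y$ satisfies $d_p(W)\geq d_p(V)$.
\end{proposition}

For fillings with $c_1(W)=0$, this follows from the neck-stretching argument of Cieliebak--Oancea \cite[Section 9.5]{CO} and Zhou \cite[Section 4]{Zho1}. We use their analytic setup. When $c_1(W)\neq0$ the two Floer complexes need not agree, but we show that they agree to leading order and remove the error terms by parity.

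Take $p>2h(g)$ and $T_0$ as in Lemma \ref{lem: orbits}(3). Let $\alpha'$ be a nondegenerate contact form so close to $\alpha$ that $SH_*^{(0,T_0)}$ is unchanged and
\begin{equation}\label{eq: positive}
\CZ(\gamma)+n-3\geq2\quad\text{for every Reeb orbit $\gamma$ of period less than $2T_0$.}
\end{equation}
After a Liouville homotopy, both $W$ and $V$ have the boundary collar $([\frac12,1]\times Y,r\alpha')$. Fix a point $o\in(\frac23,1)\times Y$.

Choose a Hamiltonian $H$ that vanishes on the filling and has slope $T_0$ at infinity. We arrange that its nonconstant $1$-periodic orbits are nondegenerate, lie in $[1,\infty)\times Y$, and have action in $(0,T_0)$. These orbits do not depend on the filling. Let $|x|$ be the Conley--Zehnder index of such an orbit $x$, computed with a capping disk in the collar.

Let $C$ be the span of the symbols $xu^{-i}$ with $0\leq i\leq N$, graded by $|x|+2i$. Here $N$ is so large that the truncation does not affect homology in degrees up to $p\rho+3$. The filling $W$ defines a differential and a chain map
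\[
\del_W=\sum_l u^l\del_l\colon C\to C,\qquad\ve_W=\sum_l u^l\ve_l\colon C\to\T;
\]
see \cite[Sections 3 and 4]{Zho1}. The operator $\del_l$ counts rigid Floer cylinders in the completion of $W$, for a $2l$-dimensional family of auxiliary data. The map $\ve_l$ counts the corresponding rigid planes through $o$. On homology, $\ve_W$ is the natural map to $SH^{+,S^1}(W)$ followed by $\res\circ\,\delta$.

For the filling $V$, the differential $\del_V$ has degree $-1$, and $\ve_V$ maps $C_{n+1+2j}$ to $\F_pu^{-j}$.

\begin{lemma}\label{lem: stretch}
The almost complex structures can be chosen so that
\begin{enumerate}
\item $\del_W-\del_V$ is a sum of terms that lower the degree by $3,5,7,\dots$;
\item $\ve_W-\ve_V$ maps $C_{n+1+2j}$ into the span of the $u^{-i}$ with $i<j$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a cylinder from $x$ to $y$ counted by $\del_l$, put $\kappa=|x|-|y|+2l-1$. For a plane asymptotic to $x$ counted by $\ve_l$, put $\kappa=|x|-n+2l-1$. The expected dimension at such a solution is $\kappa+2\langle c_1(W),B\rangle$, where $B$ is the class obtained by capping it off in the collar. So $\kappa$ is even for rigid solutions in $W$, and it is zero for rigid solutions in $V$.

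It suffices to arrange that there are no solutions with $\kappa<0$, and that the solutions with $\kappa=0$ are the same for $W$ and $V$. Only finitely many asymptotic data and values of $l$ are involved.

Use the same generic almost complex structures on $[\frac12,\infty)\times Y$ for both fillings, and stretch the neck along $\{\frac23\}\times Y$. Suppose that, for fixed asymptotic data and fixed $l$, there are solutions for arbitrarily long necks. A subsequence converges to a building. Its top level lies in the symplectization of $Y$ and has additional negative punctures at Reeb orbits $\gamma_1,\dots,\gamma_s$. By Stokes' theorem these have period less than $2T_0$.

Every component of the top level has a positive end at a nonconstant orbit of $H$, since otherwise its energy would be negative. So the top level is a possibly broken solution from $x$ to $y$, or from $x$ to $o$. Its components pass through the region where the data are generic, and hence are regular. If there are $b$ breakings, the sum of the dimensions of their moduli spaces is at most
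\[
\kappa-b-\sum_{i=1}^s\big(\CZ(\gamma_i)+n-3\big).
\]
This count takes place in the symplectization and does not involve the filling. By \eqref{eq: positive} it gives $\kappa\geq b+2s$.

Thus, for a long neck, there are no solutions with $\kappa<0$, and every solution with $\kappa=0$ stays above the neck. Such a solution is rigid in both fillings and is counted with the same sign in both.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: filling}]
Let $j<d_p(V)$. By Theorem \ref{thm: growth}, $n+1+2j\leq p\rho+3$. By Lemma \ref{lem: orbits}(3), there is a $\del_V$-cycle $c\in C_{n+1+2j}$ with $\ve_V(c)=u^{-j}$. We correct it to a $\del_W$-cycle.

Suppose that $c'$ is the sum of $c$ and terms of lower degree and the same parity, and that $\del_Wc'\neq0$. Let $z$ be the component of $\del_Wc'$ of highest degree $D$. By Lemma \ref{lem: stretch}(1), $D\leq n+2j-2$ and $D\equiv n\pmod2$. The top-degree part of the equation $\del_W^2c'=0$ reads $\del_Vz=0$. By Lemma \ref{lem: orbits}(3), $z=\del_Vy$ for some $y\in C_{D+1}$. Replacing $c'$ by $c'-y$ lowers $D$. Since $C$ is finite-dimensional, this process, started at $c'=c$, ends with a $\del_W$-cycle $c'$.

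By Lemma \ref{lem: stretch}(2), $\ve_W(c')$ is $u^{-j}$ plus a combination of the $u^{-i}$ with $i<j$. This element lies in $\res(\Ker\iota)$ for $W$, so $d_p(W)>j$.
\end{proof}

\subsection{Proof of the main theorem}

The last ingredient is the following result.

\begin{lemma}[{Keating \cite[Section 1.2]{Kea2}}]\label{lem: keating}
The Milnor fiber of every non-simple singularity contains an exact Lagrangian $S^1\times S^{n-1}$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Gluing $V_f$ to the lower end of the cobordism gives an exact filling $W$ of $Y_g$ that contains $V_f$. By (A), Proposition \ref{prop: filling} and Theorem \ref{thm: growth}, all large primes $p$ satisfy
\begin{equation}\label{eq: chain}
2d_p(V_f)\geq2d_p(W)\geq2d_p(V_g)\geq p\Big(n-2+\frac2{h(g)}\Big)-n-4.
\end{equation}
If $f$ is not simple, Lemma \ref{lem: keating} and Proposition \ref{prop: sphere} with $m=n-1$ give
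\[
2d_p(V_f)\leq(p-1)(n-2)+2,
\]
which contradicts \eqref{eq: chain} for large $p$. So $f$ is simple. Now divide \eqref{eq: chain} by $p$, apply Theorem \ref{thm: growth} to $f$, and let $p\to\infty$. We obtain $\rho(f)\geq\rho(g)$, that is, $h(f)\leq h(g)$.
\end{proof}

\section{Applications}\label{section: applications}

\subsection{Cobordisms between Brieskorn manifolds}

Write $Y(\Gamma)$ for the link of the simple singularity of type $\Gamma$. In particular, $Y(A_k)$ is the Brieskorn manifold with exponents $(k+1,2,\dots,2)$.

\begin{theorem}\label{thm: series}
Let $X$ be one of the letters $A$, $D$, $E$. There is an exact symplectic cobordism from $Y(X_k)$ to $Y(X_{k'})$ if and only if $k\leq k'$.
\end{theorem}

\begin{proof}
If $k\leq k'$, then $X_{k'}$ is adjacent to $X_k$, and the cobordism comes from \cite[Lemma 9.9]{Kea1}. Within each series the Coxeter number is strictly increasing, so the converse follows from Theorem \ref{thm: main}.
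\end{proof}

For $n=3$ and type $A_{2\ell-1}$, this answers the question of Kwon and van Koert. The case $k'=1$ of that answer is \cite[Theorem 4.1]{KO}.

\begin{remark}
For odd $n$, infinitely many of the links $Y(A_k)$ are the standard smooth sphere with one and the same homotopy class of almost contact structures \cite{Ust}. Hence every sphere of dimension $4m+1\geq5$ carries an infinite sequence of formally homotopic, Stein fillable contact structures that is strictly increasing for the exact cobordism relation.
\end{remark}

\subsection{Contact links determine simple singularities}

\begin{theorem}\label{thm: rigidity}
Let $f$ be a singularity and $g$ a simple singularity. If $Y_f$ is contactomorphic to $Y_g$, then $f=g$ up to a change of coordinates.
\end{theorem}

\begin{proof}
Theorem \ref{thm: main}, applied to the trivial cobordism, shows that $f$ is simple. Applied in both directions, it gives $h(f)=h(g)=:h$. It remains to distinguish the types with the same Coxeter number. There is more than one such type only if $h$ is even and at least $6$.

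Let $n$ be even. The order of $H_{n-1}(Y;\Z)$ is the determinant of the Cartan matrix. It equals $h$ for $A_{h-1}$, $4$ for $D_k$, and $3,2,1$ for $E_6,E_7,E_8$. So it determines the type.

Let $n$ be odd. Adding two squares does not change the monodromy, so $b=b_{n-1}(Y)$ is one less than the number of branches of $g_0$. Thus $b=0$ for $E_6$ and $E_8$, $b=2$ for $D_k$ with $k$ even, and $b=1$ in the other cases. This leaves the pairs $(A_{17},E_7)$ and $(A_{2k-3},D_k)$ with $k\geq5$ odd.

For these we use $SH_*^{+,S^1}$ with rational coefficients. By Lemma \ref{lem: orbits}(1) and neck-stretching \cite{CO, Zho1}, it is the same for all exact fillings of $Y$ with $c_1=0$. By Lemma \ref{lem: orbits}(2), the spectral sequence \eqref{eq: ss} degenerates over $\Q$. The proof of that lemma shows that $Y_T/S^1$ has total Betti number $|I_T|$ if $T\notin\Z$, and $|I_T|-1+b_T$ if $T\in\Z$. Here $b_T$ equals $1$, $0$ or $b$ according as neither, exactly one, or both of $Tw_0$ and $Tw_1$ are integers.

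The contribution of $Y_T$ lies in degrees $T\rho+O(1)$, and $\sum_{T\leq S}|I_T|=\sum_i\lfloor Sw_i\rfloor$. So the total rank in degrees up to $D$ is
\[
\Big(\frac12+\frac{\bar b}{\rho}\Big)D+O(1),
\]
where $\bar b$ is the average of $b_T$ over the positive integers. Hence $\bar b$ is the same for $f$ and $g$. From the table,
\[
\bar b(A_{h-1})=\frac12+\frac1h,\qquad\bar b(D_k)=1-\frac1h\quad(k\text{ odd}),\qquad\bar b(E_7)=\frac79.
\]
These values differ within each of the remaining pairs.
\end{proof}

\begin{remark}
Two questions are left open. Theorem \ref{thm: main} does not decide every case involving different series; for instance, it does not exclude a cobordism from $Y(D_4)$ to $Y(A_5)$. It also says nothing when $g$ is not simple. In view of \eqref{eq: rho} and Theorem \ref{thm: growth}, it is natural to ask whether $d_p(V_g)/p$ tends to $\tilde\alpha(g)-1$ for every rational weighted homogeneous singularity $g$.
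\end{remark}

\end{document}
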